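# Quantum Breathers at Arbitrary Coupling: Lifetimes and Exact Eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quantum $\phi^4$ lattice has breathers at every coupling strength and in every dimension. A breather of $n\gg1$ quanta lives for a time at least of order $\exp(cn^{1/4})$, uniformly in the size of the lattice. On any finite periodic lattice, and for all on-site stiffnesses outside a set of Hausdorff dimension zero, every sufficiently high breather forms an isolated band of exact eigenstates with stretched-exponentially small width. These states have a finite correlation length. At large momentum transfer they carry a positive fraction of the dynamic structure factor, for which we give an exact formula.

---

Anharmonicity and discreteness together allow a perfect lattice to keep vibrational energy in one place. Classical breathers are known to exist [1], and at weak coupling they are stable for exponentially long times [2]. For the quantum problem, Wang, Gammel, Bishop, and Salkola [3] diagonalized truncated $\phi^4$ rings of four and eight sites. They found narrow bands of multi-phonon eigenstates with short-ranged correlations and large scattering intensity. Later computations suggested that the bands narrow rapidly with energy [4]. Analytic results have relied on a conserved number of quanta [5] or on weak coupling [6]. The strongest general theorem we know, due to Yarotsky [7], turns an isolated nonresonant on-site level into a band of the infinite lattice under a weak bounded interaction. Its admissible coupling tends to zero as the level rises. A high breather is in fact degenerate with multi-phonon states, and approximate treatments have supported both its decay [8] and its stability [9]. Semiclassical methods give approximate eigenstates on nondegenerate stable orbits with a fixed number of degrees of freedom, but these need not resemble any true eigenstate [10]. How long, then, does a quantum breather live in a large, strongly coupled lattice, and when is it an exact eigenstate? Here we address both questions rigorously, with no small coupling and no conserved phonon number.

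We take the model of Ref. [3] on a $d$-dimensional periodic cubic lattice of $N$ sites, with all sides at least 3:

$$
H=\sum_x\Big[\frac{p_x^2}{2}+w\phi_x^2+v\phi_x^4\Big]+\frac\eta2\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2=\sum_xh_x-\eta\sum_{\langle xy\rangle}\phi_x\phi_y. \tag{1}
$$

Here $\eta,v>0$ are arbitrary, and $w$ lies in an arbitrary compact interval $I\subset(0,\infty)$. Positive constants $c,C$ depend only on $d,\eta,v,I$. Operator identities are computed on Schwartz functions and extended using the bounds given.

The oscillator $h=p^2/2+(w+d\eta)\phi^2+v\phi^4$ has levels $e_m$ and eigenstates $u_m$. Let $n$ be large, and let $\lambda^4$ be the $n$th level of $h_4=p^2/2+v\phi^4$. Then [11]

$$
\lambda\asymp n^{1/3},\qquad e_n=\lambda^4+O(\lambda^2),\qquad |e_m-e_n|\ge c\lambda\quad(m\ne n).
$$

Singling out the origin, we write

$$
H=h_0+H_c+\phi_0\Phi,\qquad \Phi=-\eta\sum_{y\sim0}\phi_y,
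$$

where $H_c$ describes the other sites with $\phi_0$ clamped at zero. Its ground state is $\chi>0$, with energy $E_c$, and we set $K=H_c-E_c$. Above $\chi$, the operator $K$ has a gap of at least $\sqrt{2w}$ [12].

The limit we use is high energy. An oscillator in level $n$ has amplitude and frequency both of order $\lambda$. It therefore exerts a large force on its neighbors, but delivers only a bounded impulse. This impulse can be absorbed into their momenta, as in the Kramers–Henneberger transformation and in Hairer and Mattingly's analysis of classical chains [13]. In the variables $X=(\phi/\lambda,p/\lambda^2)$, for which Planck's constant is $\lambda^{-3}$, define

$$
a(X)=-\frac{\arg(\sqrt{2v}X_1^2+iX_2)}{\sqrt{8v}}\,\zeta\big(X_2^2/2+vX_1^4\big)=\int\hat a(\sigma)e^{i\sigma\cdot X}d^2\sigma,
$$

where $\zeta\in C_c^\infty(0,\infty)$ is real and equals 1 on $[1/8,8]$. Under the classical flow of $h_4$, the logarithmic time derivative of $\sqrt{2v}\phi^2+ip$ is $-i\sqrt{8v}\,\phi$. Hence $\dot a=\phi\zeta$. We quantize $a$ as

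$$
A=\int\hat a(\sigma)\rho(\sigma/\lambda)e^{i\sigma\cdot X}d^2\sigma, \tag{2}
$$

with $\rho$ smooth, real, even, supported in the unit disc, and equal to 1 near zero. The operator $A$ is self-adjoint, uniformly bounded, odd under parity, and independent of $w$. Letting it act at the origin, we put $U=e^{-iA\Phi}$ and $a_n=\langle u_n|A^2|u_n\rangle$.

**Theorem 1.** *There are $c,C,n_0$, independent of $N$, such that for $n\ge n_0$ there is a unit vector $\Psi_0$ with*

$$
\|(H-\mathcal E_n)\Psi_0\|\le\varepsilon_n:=e^{-cn^{1/4}},\qquad \mathcal E_n=E_c+e_n+d\eta^2a_n+O(1/\lambda), \tag{3}
$$

$$
\|\Psi_0-U(u_n\otimes\chi)\|\le C/\lambda,\qquad \|K\Psi_0\|\le C,\qquad \|(h_0-e_n)\Psi_0\|\le C\lambda. \tag{4}
$$

Thus one site holds an energy of order $n^{4/3}$, while all the others together hold a bounded excitation energy. Each translate $\Psi_x$ obeys $\|e^{-it(H-\mathcal E_n)}\Psi_x-\Psi_x\|\le|t|\varepsilon_n$. It neither radiates nor hops for $|t|\ll e^{cn^{1/4}}$.

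The exponent comes from a bound on the energy that a local operator can transfer. Such bounds are familiar for spins [14]. We need one for unbounded oscillators.

**Lemma 1.** *Let $\mu\ge1$ and $L=K+\mu$. There is $c_1>0$ such that, for $y\ne0$ and $0\le s\le2+c_1\mu^{3/4}$,*

$$
\|L^s\phi_yL^{-s-1/4}\|+\|L^sp_yL^{-s-1/2}\|\le C.
$$

*For integer $s$ in this range and real $\tau$, $\|L^se^{i\tau\Phi}L^{-s}\|\le e^{C|\tau|s}$.*

*Proof.* Delete the site $y$ and its springs from $H_c$, and call the resulting ground energy $E'$. Then $H_c\ge p_y^2/2+v\phi_y^4+E'$. The reduced ground state has uniformly bounded $\langle\phi_z^2\rangle$ [12]. Multiplying it by a Gaussian in $\phi_y$ gives a trial state showing $E_c\le E'+C$. Therefore $p_y^2+\phi_y^4\le CL$. Operator monotonicity of the square root then gives the case $s=0$.

Let $\alpha_j$ and $\beta_j$ be the suprema of the two norms over $y$ and $0\le s\le j$. By the three-lines theorem, only integer $s$ need be considered. We have $L\phi_y=\phi_yL-ip_y$. Also $Lp_y-p_yL$ is $4iv\phi_y^3$ plus at most $2d+1$ linear terms. Splitting $L^j\phi_y^3L^{-j-3/4}$ into three factors, we obtain

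$$
\alpha_{j+1}\le\alpha_j+\mu^{-3/4}\beta_j,\qquad \beta_{j+1}\le\beta_j+C\mu^{-3/4}(1+\alpha_{j+1})^3.
$$

The first three steps give bounds independent of $\mu$. For small $c_1$, the next $c_1\mu^{3/4}$ steps add at most 1 to each sequence.

Finally, $L^s\Phi L^{-s}-\Phi=\sum_{j<s}L^j[K,\Phi]L^{-j-1}$ has norm at most $Cs$. Differentiating $\|L^se^{i\tau\Phi}f\|^2$ in $\tau$ gives the last assertion. ∎

*Proof of Theorem 1.* We first record the properties of $A$. The cutoff $\rho$ changes the symbol by $O(\lambda^{-\infty})$. Since $\dot a=\phi\zeta$, the operator $Y=\phi-i[h,A]$ is the Weyl quantization of $\phi(1-\zeta)$, up to $O(1/\lambda)$ in norm. By the semiclassical calculus [11], $Y$ is $O(1/\lambda)$ on the spectral window $\lambda^4/4\le h\le4\lambda^4$. It is $\phi+O(1/\lambda)$ on $h\le c\lambda^4$, and $\phi+O(\lambda)$ everywhere. Consequently

$$
\|Yf\|\le C\|\nu(h)f\|,\qquad \nu(h)=\begin{cases}1/\lambda&\text{in the window},\\ h^{1/4}&\text{outside it}.\end{cases} \tag{5}
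$$

With $D=h_0-e_n$, note that $\nu(h_0)\le1/\lambda+C|D|/\lambda^3$.

Repeated commutators are controlled by Fourier norms, as in Ref. [15]. The operators $[A,h]$ and $[A,\phi]$ have the form (2), with densities supported in $|\sigma|\le\lambda$. Their $L^1$ norms and first absolute moments are $O(\lambda)$ and $O(\lambda^{-2})$, respectively. The commutator of $e^{i\sigma\cdot X}$ and $e^{i\sigma'\cdot X}$ is $e^{i(\sigma+\sigma')\cdot X}$ times a number of modulus at most $\lambda^{-3}|\sigma||\sigma'|$. The $j$th further commutator with $A$ thus enlarges the support radius to $(j+1)\lambda$ and multiplies the $L^1$ norm by at most $Cj/\lambda^2$. This gives

$$
\frac{\|\mathrm{ad}_A^jh\|}{j!}+\frac{\|\mathrm{ad}_A^{j-1}\phi\|}{(j-1)!}\le\lambda\Big(\frac C\lambda\Big)^j\qquad(j\ge2). \tag{6}
$$

The first moments give the sharper bound $\|\mathrm{ad}_A^2h\|+\|[A,Y]\|\le C/\lambda^2$. By Taylor's formula,

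$$
\begin{aligned}
e^{itA}(h+t\phi)e^{-itA}&=h+tY+R(t),\\
R(t)&=t^2\int_0^1e^{iutA}\big\{i[A,\phi]-(1-u)\,\mathrm{ad}_A^2h\big\}e^{-iutA}du,
\end{aligned}\tag{7}
$$

so $\|R(t)\|\le Ct^2/\lambda^2$. Since $U^*p_yU=p_y+\eta A$ for $y\sim0$, we find

$$
\begin{aligned}
U^*HU&=E_c+e_n+d\eta^2a_n+D+K+W,\\
W&=\eta A\Pi+d\eta^2(A^2-a_n)+\Phi Y+R(\Phi),
\end{aligned}\tag{8}
$$

where $\Pi=\sum_{y\sim0}p_y$. By parity, only $R$ contributes to $\langle u_n|W|u_n\rangle$.

Next we solve a truncated problem. Let $Q=1-|u_n\rangle\langle u_n|$, and choose $\mu=c\lambda$ so small that $|D|\ge4\mu$ on the range of $Q$. Set $P=\mathbf 1(K\le\mu)$ and $J=|D|+\mu$. For $f=Pf$, Lemma 1 with $L=K+1$ and Eq. (5) give

$$
\|Wf\|\le C\|(K+1)^{1/2}f\|+C\lambda^{-2}\|Df\|\le C\lambda^{-1/2}\|Jf\|. \tag{9}
$$

For $|e|\le1$ we have $|D+K-e|\ge J/2$ on the range of $QP$. The compression of $D+K+W-e$ to that range therefore has an inverse $\mathcal G(e)$ with $\|J\mathcal G(e)\|\le C$. Eliminating this block leaves the finite Hermitian matrix $K+F(e)$, where

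$$
F(e)=P\langle u_n|W-W\mathcal G(e)W|u_n\rangle P,\qquad \|(K+1)^{-1/2}F(e)(K+1)^{-1/2}\|\le C/\lambda.
$$

Its lowest eigenvalue is continuous in $e$ and is $O(1/\lambda)$, so it equals $e$ for some $e=O(1/\lambda)$. Let $f$ be the corresponding unit eigenvector. Pair its equation with the part of $f$ orthogonal to $\chi$ and use the gap of $K$. After a choice of phase, this gives $\|(K+1)^{1/2}(f-\chi)\|\le C/\lambda$. Normalizing $(1-\mathcal GW)(u_n\otimes f)$, we obtain $\psi=P\psi$ with

$$
P(D+K+W-e)\psi=0,\qquad \|\psi-u_n\otimes\chi\|\le C/\lambda,\qquad \|D\psi\|+\|K\psi\|\le C. \tag{10}
$$

It remains to show that $\psi$ hardly feels the truncation. Take $L=K+\mu$ and $s=\lfloor c_1\mu^{3/4}/2\rfloor$. For $f=Pf$ and $j\le s$, Lemma 1 gives

$$
\|L^s\Pi f\|\le C\lambda^{1/2}\|L^sf\|,\qquad \|L^s\Phi^jf\|\le(C\lambda^{1/4})^j\|L^sf\|.
$$

Expand $R(\Phi)$ in powers $\Phi^j$, $2\le j<s$, with an integral remainder proportional to $\Phi^s$. By (6), the $j$th term contributes at most $\lambda(C\lambda^{-3/4})^j\|L^sf\|$ to $\|L^sRf\|$. The remainder obeys the same bound with $j=s$, because its unitaries $e^{\pm iuA\Phi}$ cost only $e^{Cs}$. Summing, and using (5) for the term $\Phi Y$, we get

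$$
\|L^sWf\|\le C\lambda^{-1/2}\|JL^sf\|. \tag{11}
$$

Split $P=P'+P''$, where $P'=(1-Q)\mathbf 1(K\le\mu/2)$. On the range of $P''$ we have $|D+K-e|\ge J/3$. Equations (10) and (11) then imply $\|JL^sP''\psi\|\le\frac12\|JL^s\psi\|$. Hence

$$
\|JL^s\psi\|\le2\|JL^sP'\psi\|\le2\mu(3\mu/2)^s.
$$

The error in the untruncated eigenvalue equation is therefore

$$
\|(1-P)W\psi\|\le(2\mu)^{-s}\|L^sW\psi\|\le C\mu(3/4)^s.
$$

Since $s\asymp n^{1/4}$, the vector $\Psi_0=U\psi$ satisfies (3). The bounds (4) follow from (10), from $U^*KU=K+\eta A\Pi+d\eta^2A^2$, and from $\|(U^*h_0U-h_0)\psi\|\le C\lambda\|\Phi\psi\|$. ∎

We now turn to the exact spectrum. From here on the lattice is fixed, and constants may also depend on it. By (4) and Lemma 1, $\|h_x\Psi_y\|\le C$ for $x\ne y$. Writing $e_n=(e_n-h_x)+h_x$ then shows that $\langle\Psi_x|\Psi_y\rangle=O(\lambda^{-3})$. The Bloch sums

$$
\widehat\Psi_q=N^{-1/2}\sum_xe^{iq\cdot x}\Psi_x
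$$

thus have norm $1+O(\lambda^{-3})$, and every momentum sector has an eigenvalue within $C\varepsilon_n$ of $\mathcal E_n$. The difficulty is that other levels may lie equally close and mix with it.

**Theorem 2.** *There is a set $\mathcal X\subset I$ of Hausdorff dimension zero with the following property. For $w\notin\mathcal X$ and all $n\ge n_1(w)$, each momentum sector has exactly one eigenvalue within $\varepsilon_n^{1/2}$ of $\mathcal E_n$. These $N$ eigenvalues form a band of width at most $C\varepsilon_n$, and their eigenvectors satisfy*

$$
|n,q\rangle=\widehat\Psi_q/\|\widehat\Psi_q\|+O(\varepsilon_n^{1/2}). \tag{12}
$$

*For Lebesgue-almost every $w$, the isolation distance can be raised to $n^{-N-2}$. Some exceptional set is necessary: for $w$ in a dense $G_\delta$ set, isolation fails for infinitely many $n$.*

The proof follows the levels as $w$ varies. This idea is due to Hassell and has been developed for billiards, surfaces, and two-dimensional KAM systems [16]. What makes it work for every high band and any $N$ is an extremal property. The velocity of a level is the expectation of $M=\partial_wH=\sum_x\phi_x^2$, and $\phi_x^2$ grows as the square root of the local energy. By concavity, breathers are the slowest levels at their energy.

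To make this precise, call a unit vector $f$ *admissible* if $\|(H-\mathcal E_n)f\|\le1/\lambda$. Introduce the commuting operators

$$
H_0=\sum_xh_x,\qquad T_x=H_0-h_x,\qquad T=\min_xT_x,\qquad \Theta=\sum_xh_x^{1/2}-H_0^{1/2}.
$$

We have $cT^{1/2}\le\Theta\le CT^{1/2}$. The lower bound follows from $\sqrt\alpha+\sqrt\beta-\sqrt{\alpha+\beta}\ge\frac12\sqrt{\min(\alpha,\beta)}$. Let $c_0$ be the time average of $\phi^2$ on the classical orbit $h_4=1$.

**Lemma 2.** *For admissible $f$ and $g$,*

$$
\big|\langle f|M-c_0\lambda^2-c_0\Theta|g\rangle\big|\le C\big(1+\langle f|\Theta|f\rangle\big)^{1/2}.
$$

*Proof.* An admissible vector obeys $\|\phi_x^2f\|\le C\lambda^2$, and therefore $\|(H_0-\lambda^4)f\|\le C\lambda^2$.

On the orbit $h_4=1$, solve $\dot b=\phi^2-c_0$. Extend $b$ by $b(t\phi,t^2p)=t\,b(\phi,p)$ for $t>0$, and smooth it near the origin. Let $B$ be its Weyl quantization. By the calculus of homogeneous symbols [11], the operators

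$$
i[h,B]-\phi^2+c_0h^{1/2},\qquad [\phi,B],\qquad [p,B],\qquad Bh^{-1/4},\qquad [\phi,h^{1/2}]
$$

are bounded.

Fix $x$. To remove the force from any highly excited neighbor, put $\bar A=\sum_{y\sim x}A_y$ and $G=e^{i\eta\phi_x\bar A}$. Apply (7) with $t=-\eta\phi_x$ at each neighbor, and the first-order Taylor formula to each $G^*\phi_yG$ in the remaining bonds. This gives

$$
G^*HG=h_x+H'+\eta\bar Ap_x-\eta\phi_x\sum_{y\sim x}Y_y+\sum_z\phi_x\Gamma_z\phi_z,
$$

where $H'$ does not act on site $x$, and $z=x$ is allowed. Each $\Gamma_z$ has norm $O(\lambda^{-2})$ and involves site $x$ only through unitaries $e^{\pm iu\eta\phi_xA_y}$. By Duhamel's formula these have bounded commutators with $B_x$, so $\|[\Gamma_z,B_x]\|=O(\lambda^{-2})$ as well.

Now take the matrix element of $i[G^*HG,B_x]$ between $G^*f$ and $G^*g$. Conjugation by $G$ changes $h_x^{1/2}$ by a bounded operator. It changes $\phi_z$ and $Y_y$ by $O(\lambda^{-2})\phi_x$. Hence $B_x$ and $\phi_z$ have size $O(\lambda)$ on both vectors, and admissibility makes the whole matrix element $O(1)$. The terms containing $\bar Ap_x$ or $\Gamma_z$ also contribute $O(1)$. Summing over $x$, we conclude that

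$$
\Big|\langle f|M-c_0\sum_xh_x^{1/2}|g\rangle\Big|\le C+C\sum_y\|Y_yf\|.
$$

On the left we may replace $H_0^{1/2}$ by $\lambda^2$ with a bounded error. On the right we use (5) and

$$
\nu(h_y)^2\le C\big(1+T^{1/2}+\lambda^{-2}|H_0-\lambda^4|\big).
$$

This inequality is clear unless $h_y$ is the largest site energy and lies outside the window. In that case it follows from $T+|H_0-\lambda^4|\ge|h_y-\lambda^4|\ge\frac34\max(h_y,\lambda^4)$. ∎

The next lemma says that breathers are the only admissible states on which $\Theta$ stays bounded.

**Lemma 3.** *For fixed $\Lambda$ and $n\to\infty$, uniformly in $w\in I$ and admissible $f$,*

$$
\|\mathbf 1(\Theta\le\Lambda)f\|^2\le\sum_x|\langle\Psi_x|f\rangle|^2+o(1).
$$

*Proof.* A bound on $\Theta$ bounds some $T_x$. It therefore suffices to show $\|\mathbf 1(T_0\le\Lambda)f\|\le|\langle\Psi_0|f\rangle|+o(1)$ for every fixed $\Lambda$.

Put $g=U^*f$, so that $(D+K+W)g=O(1/\lambda)$. Let $P_l=\mathbf 1(K\le l)$ with $l$ fixed. The adjoint of (9) gives $\|J^{-1}P_lW\|\le C_l/\lambda$, and hence $\|QP_lg\|\le C_l/\lambda$.

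Next apply $(1-Q)P_l$ to the equation for $g$, and consider the terms of (8). The terms $\Phi Y$ and $R$ contribute at most $C_l/\lambda$. The other two have zero diagonal block, so only $Qg$ enters them. The $A^2$ term contributes at most $C\|QP_lg\|$. Lemma 1 gives $\|K\Pi P_l\|\le C_l$, so for every $l'$ the term $A\Pi$ contributes at most $C_l(\|QP_{l'}g\|+1/l')$.

Letting $n\to\infty$ and then $l'\to\infty$, we find $K(1-Q)P_lg\to0$. The gap of $K$ and (4) now give

$$
P_lg=\langle\Psi_0|f\rangle\,u_n\otimes\chi+o(1).
$$

Finally, $UKU^*\le C(T_0+1)$ implies $\|\mathbf 1(T_0\le\Lambda)U(1-P_l)\|^2\le C(\Lambda+1)/l$. Letting $l\to\infty$ finishes the proof. ∎

*Proof of Theorem 2.* We first find the velocity of the breather. Let $|w'-w|\le\varepsilon_n$, and mark quantities at $w'$ with a prime. The operator $U$ is independent of $w$, while perturbation theory gives $\|\partial_wu_n\|\le C\lambda$ and $\|\partial_w\chi\|\le C$. Thus $\langle\Psi_0|\Psi_0'\rangle\to1$ by (4). From (3),

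$$
(\mathcal E_n'-\mathcal E_n)\langle\Psi_0|\Psi_0'\rangle=(w'-w)\langle\Psi_0|M|\Psi_0'\rangle+O(\varepsilon_n).
$$

Since $\|M\Psi_0'\|\le C\lambda^2$, it follows that $\Psi_0'$ is admissible at $w$. Lemma 2 and $\|\Theta\Psi_0\|\le C$ then give

$$
\mathcal E_n'-\mathcal E_n=c_0\lambda^2(w'-w)+O(\varepsilon_n).
$$

Interpolate $\mathcal E_n$ linearly on a mesh of spacing between $\varepsilon_n/2$ and $\varepsilon_n$. The resulting function $\bar{\mathcal E}(w)$ equals $\mathcal E_n+O(\varepsilon_n)$ and has slope $c_0\lambda^2+O(1)$.

Fix a sector $q$, and write its ordered eigenvalues as $\bar{\mathcal E}+\Delta_j$. Each $\Delta_j$ is Lipschitz in $w$. For almost every $w$, the Hellmann–Feynman formula holds in an orthonormal eigenbasis $|j\rangle$ [17]. Choose $\delta$ with $\varepsilon_n^{1/2}/4\le\delta\le1/n$. If $|\Delta_j|\le2\delta$, Lemma 2 gives

$$
\partial_w\Delta_j\ge\tfrac12c_0\langle j|\Theta|j\rangle-C_1\ge-C_1.
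$$

Call such a level *fast* if $|\langle\widehat\Psi_q|j\rangle|^2\le2/3$. In this sector $\sum_x|\langle\Psi_x|j\rangle|^2=|\langle\widehat\Psi_q|j\rangle|^2$. Lemma 3, with $\Lambda$ sufficiently large, therefore shows that a fast level has $\partial_w\Delta_j\ge C_1+1$ for large $n$.

A level with $\delta/2\le|\Delta_j|\le2\delta$ is fast, because its overlap with $\widehat\Psi_q$ is $O(\varepsilon_n/\delta)$. So $\Delta_j$ crosses $\pm\delta$ only upward, and $I_j=\{w:|\Delta_j|<\delta\}$ is an interval. Of two orthogonal eigenvectors in the window, at least one is fast. Hence $\partial_w(\Delta_j+\Delta_{j+1})\ge1$ on $I_j\cap I_{j+1}$, and this interval has length at most $4\delta$.

Comparison with $N$ uncoupled quartic oscillators shows that at most $Cn^N$ of the $I_j$ are nonempty. Let $\mathcal B_n(\delta)$ be the open set of $w$ for which some sector has two levels with $|\Delta_j|<\delta$. We have shown that it is covered by $Cn^N$ intervals of length $4\delta$.

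Take $\mathcal X=\limsup_n\mathcal B_n(2\varepsilon_n^{1/2})$. It has dimension zero, because $\sum_nn^N\varepsilon_n^t<\infty$ for every $t>0$. Outside $\mathcal X$, for large $n$, the level within $C\varepsilon_n$ of $\mathcal E_n$ is the only one in its window. The spectral theorem and (3) then give (12). The choice $\delta=2n^{-N-2}$ and the Borel–Cantelli lemma give the statement for almost every $w$.

For the last assertion, suppose $\mathcal B_n(\varepsilon_n^{1/2}/4)$ misses a fixed interval of $w$. No level then crosses the edge of the window there, so the number of levels below $\bar{\mathcal E}$ varies by at most $N$. By Weyl's law [11], this number is $(2\pi)^{-N}$ times the classical volume of $\{H\le\bar{\mathcal E}\}$, up to $O(\lambda^{3N-3})$. The $w$-derivative of that volume is the classical density of states, of order $\lambda^{3N-4}$, times the microcanonical mean of $\partial_w\bar{\mathcal E}-M$. To leading order this is the mean of $-c_0\Theta$ for uncoupled quartic oscillators, which is below $-c\lambda^2$ by scaling. The count therefore drops by at least $c\lambda^{3N-2}$, a contradiction for large $n$. Baire's theorem now shows that $\limsup_n\mathcal B_n(\varepsilon_n^{1/2}/4)$ is a dense $G_\delta$ set. ∎

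In Ref. [3], breathers were recognized by their equal-time displacement correlations. For the exact eigenstates (12), we can evaluate the function $f_{n,q}(r)=\langle n,q|\phi_0\phi_r|n,q\rangle$ asymptotically. Let $\chi_x$ be the ground state with site $x$ clamped.

**Theorem 3.** *For $w\notin\mathcal X$ and $n\to\infty$, $f_{n,q}(0)=c_0\lambda^2/N+O(1)$. For $r\ne0$,*

$$
f_{n,q}(r)=\frac1N\Big[\sum_{x\ne0,r}\langle\chi_x|\phi_0\phi_r|\chi_x\rangle-2\eta a_n\delta_{|r|,1}\Big]+o(1). \tag{13}
$$

*In particular $\limsup_n|f_{n,q}(r)|\le Ce^{-|r|/\xi}$ for $r\ne0$, with $C$ and $\xi$ independent of $N$.*

*Proof.* By (12), we may replace $|n,q\rangle$ by the normalized Bloch sum. The value at $r=0$ is then $\langle M\rangle/N$, which Lemma 2 evaluates.

For $r\ne0$, consider first a cross term $\langle\Psi_x|\phi_0\phi_r|\Psi_y\rangle$ with $x\ne y$. Write it as $\langle\phi_z\Psi_x|\phi_{z'}\Psi_y\rangle$, labeling the two sites so that $z\ne x$ and $z'\ne y$. Both vectors are bounded in norm. By (4) and Lemma 1, the first has bounded expectation of $h_y$, while the projection of the second onto $h_y\le\lambda^2$ tends to zero. The cross terms therefore vanish in the limit.

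The diagonal terms with $x\ne0,r$ give the sum in (13), since the unitary dressing at $x$ commutes with the other displacements. For $x=0$ we use the identity

$$
\phi_0\phi_r=i[H,A\phi_r]-Ap_r+Y\phi_r-i[\phi_0,A]\Phi\phi_r.
$$

By (3)–(5), only $-Ap_r$ survives in $\Psi_0$, and its expectation is $-\eta a_n\delta_{|r|,1}+o(1)$. The term $x=r$ gives the same amount.

Finally, Griffiths' inequalities [18] place $\langle\chi_x|\phi_0\phi_r|\chi_x\rangle$ between zero and the harmonic covariance $\frac12(2w-\eta\nabla^2)^{-1/2}_{0r}$. The latter decays exponentially, uniformly in $N$. ∎

The breathers also remain visible in neutron scattering at high energy. At zero temperature, the dynamic structure factor is the spectral density of the excitation energy in the vector

$$
|k\rangle=N^{-1/2}\sum_xe^{i\theta_x}e^{ik\phi_x}\psi_g.
$$

Here $\psi_g>0$ is the ground state, $k$ is the momentum transfer in units of the inverse displacement scale, and $\theta_x$ are the lattice phases. By the Riemann–Lebesgue lemma, the total intensity $\langle k|k\rangle$ tends to 1 as $k\to\infty$. The intensity in the breather bands is $Z(k)=\sum_{n\ge n_1}\sum_q|\langle n,q|k\rangle|^2$.

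**Theorem 4.** *For $w\notin\mathcal X$,*

$$
\lim_{k\to\infty}Z(k)=Z:=\int d\phi_0\,\Big|\int\chi\,\exp\Big(\frac{i\pi\eta}{4\sqrt{2v}}\sum_{y\sim0}\phi_y\Big)\psi_g\prod_{x\ne0}d\phi_x\Big|^2. \tag{14}
$$

*Always $Z<1$, and $Z>0$ for all but finitely many $w\in I$.*

*Proof.* We have $\|(H-k^2/2)|k\rangle\|\le Ck$. At a cost $O(\Lambda^{-2})$, we may thus keep only those $n$ with $|e_n-k^2/2|\le\Lambda k$. There are $O(\Lambda\lambda)$ of them, and $k/\lambda^2\to\sqrt2$. Their operators $A$ differ by $O(\Lambda/\lambda^2)$, so a single $A$ serves for all.

Let $U_x$ be the translate of $U$, and replace $|n,q\rangle$ by the Bloch sum of $U_x(u_n\otimes\chi_x)$. Each amplitude changes by $O(1/\lambda)$. The squares of these errors sum to $O(\Lambda/\lambda)$, which vanishes. Parseval's identity in $q$ leaves

$$
\sum_{n,x}\big|\langle u_n\otimes\chi_x|U_x^*|k\rangle\big|^2.
$$

By dominated convergence in (2), $e^{-ik\phi_y}A_xe^{ik\phi_y}$ converges strongly to a number. This number is $a(0,\sqrt2)=-\pi/(4\sqrt{2v})$ for $y=x$, and $a(0,0)=0$ otherwise. Bessel's inequality lets us insert these limits in the sum.

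The terms of $|k\rangle$ with $y\ne x$ then have bounded expectation of $h_x$, so they drop out. The term $y=x$, projected onto $\chi_x$, is $N^{-1/2}e^{i\theta_x}e^{ik\phi_x}$ times the inner integral in (14). That integral is a Schwartz function, so the retained $u_n$ capture its squared norm up to $O(\Lambda^{-2})$. Summing over $x$ and letting $\Lambda\to\infty$ proves (14).

Equality $Z=1$ would require equality in the Cauchy–Schwarz inequality. This is impossible, because $\chi$ and $\psi_g$ are positive and the phase in (14) is not constant. Both ground states are real-analytic in $w>0$ [17], and hence so is $Z$. As $w\to\infty$, rescaling $\phi$ by $w^{-1/4}$ turns both into uncoupled Gaussians and removes the phase, so $Z\to1$. Thus $Z$ has only finitely many zeros in $I$. ∎

The breather bands contain a fraction only of order $n^{1-N}$ of the eigenstates up to their energy, yet they keep a fixed share of the scattering. Since $Z<1$, the quenching of the other states observed in Ref. [3] stays incomplete in this limit.

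In summary, the bands, finite correlation length, and enhanced scattering found numerically in Ref. [3] hold for infinitely many exact breather bands of the untruncated model, at any coupling and in any dimension, apart from a zero-dimensional set of stiffnesses. The lifetime bound $\exp(cn^{1/4})$ needs no exceptional set and is uniform in the lattice size. These results concern large $n$, and we have not estimated the thresholds $n_0$ and $n_1$. We do not claim exact eigenstates on the infinite lattice, where slow multi-phonon emission is expected [8]. Whether the exponent $1/4$ is optimal remains open.

---

[1] A. J. Sievers and S. Takeno, Phys. Rev. Lett. **61**, 970 (1988); R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[2] D. Bambusi, Nonlinearity **9**, 433 (1996).

[3] W. Z. Wang, J. T. Gammel, A. R. Bishop, and M. I. Salkola, Phys. Rev. Lett. **76**, 3598 (1996); arXiv:cond-mat/9603187.

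[4] L. Proville, arXiv:quant-ph/0507033. For a review, see R. A. Pinto and S. Flach, arXiv:1003.0984.

[5] L. Bernstein, J. C. Eilbeck, and A. C. Scott, Nonlinearity **3**, 293 (1990); A. C. Scott, J. C. Eilbeck, and H. Gilhøj, Physica D **78**, 194 (1994).

[6] R. S. MacKay, Physica A **288**, 174 (2000).

[7] D. A. Yarotsky, arXiv:math-ph/0411042, Theorem 4.

[8] V. Hizhnyakov, arXiv:cond-mat/9812273; S. Flach, V. Fleurov, and A. V. Gorbach, arXiv:cond-mat/0410465.

[9] L. S. Schulman, D. Tolkunov, and E. Mihóková, Phys. Rev. Lett. **96**, 065501 (2006).

[10] V. I. Arnold, Funct. Anal. Appl. **6**, 94 (1972); J. V. Ralston, Commun. Math. Phys. **51**, 219 (1976).

[11] B. Helffer and D. Robert, Ann. Inst. Fourier **31**(3), 169 (1981); Duke Math. J. **49**, 853 (1982); Commun. Partial Differ. Equ. **7**, 795 (1982); M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999). Besides the Bohr–Sommerfeld asymptotics of $e_n$, we use three standard facts, all uniform for $w\in I$.

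(i) A smooth compactly supported function of $h/\lambda^4$ is a semiclassical operator with Planck constant $\lambda^{-3}$. Its product with an operator whose symbol has disjoint support is $O(\lambda^{-\infty})$.

(ii) Say that a symbol $b$ has order $m$ if $|\partial_\phi^i\partial_p^jb|\le C_{ij}(1+h_4)^{(m-i-2j)/4}$. Its Weyl quantization times $h^{-m/4}$ is bounded. The commutator of operators of orders $m$ and $m'$ has order $m+m'-3$, and is given by the Poisson bracket up to order $m+m'-9$. The operator $h^{1/2}$ has symbol $(1+h_4)^{1/2}$ up to order zero.

(iii) For a confining semiclassical Hamiltonian with $N$ degrees of freedom, the number of levels below a noncritical energy is $(2\pi\hbar)^{-N}$ times the phase volume, up to $O(\hbar^{1-N})$.

[12] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976). If $V-w\sum_x\phi_x^2$ is convex, the ground state of $\sum_xp_x^2/2+V$ is $\exp(-\sqrt{2w}\sum_x\phi_x^2/2)$ times a log-concave function. Their variance inequality then gives a gap of at least $\sqrt{2w}$ and, for even $V$, the bound $\langle\phi_x^2\rangle\le(8w)^{-1/2}$.

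[13] W. C. Henneberger, Phys. Rev. Lett. **21**, 838 (1968); M. Hairer and J. C. Mattingly, Commun. Pure Appl. Math. **62**, 999 (2009).

[14] D. A. Abanin, W. De Roeck, and F. Huveneers, Phys. Rev. Lett. **115**, 256803 (2015); I. Arad, T. Kuwahara, and Z. Landau, J. Stat. Mech. (2016) 033301.

[15] D. Bambusi, S. Graffi, and T. Paul, Asymptot. Anal. **21**, 149 (1999).

[16] A. Hassell, Ann. of Math. **171**, 605 (2010); Y. Colin de Verdière, arXiv:0902.2095; S. Gomes and A. Hassell, J. Eur. Math. Soc. **24**, 1769 (2022); Z. Li and M. Zworski, arXiv:2609.36501.

[17] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. VII. A self-adjoint analytic family of type (A) with compact resolvent has analytic eigenvalue branches and an analytic orthonormal eigenbasis.

[18] B. Simon, *Functional Integration and Quantum Physics* (Academic Press, 1979). For ferromagnetic path measures with even on-site potentials, products of displacements have nonnegative means and covariances. Restoring the bonds to a clamped site, or lowering $v$, therefore cannot decrease a two-point function.
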